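# Direct limits of central simple algebras with involution over finite, local, global and real closed fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranov classified the countable direct limits of finite-dimensional involution simple algebras over an algebraically closed field, using two Steinitz numbers and two real parameters. We give an explicit classification of the direct limits of central simple algebras with involution over every finite, local, global and real closed field of characteristic not 2. All types of involution, all Schur indices, indefinite involutions and non-unital embeddings are allowed.

## 1. Introduction

Throughout, $F$ is a field of characteristic $\ne2$ that is algebraically closed, real closed, finite, non-archimedean local, or global. Involutions and homomorphisms are $F$-linear. Homomorphisms respect involutions but need not be unital.

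A **block** is a central simple algebra with involution in the sense of [KMRT]: a finite-dimensional involution simple algebra whose symmetric central elements are the scalars. Its centre is either $F$ (*first kind*, of orthogonal or symplectic type) or a quadratic étale algebra, possibly $F\times F$ (unitary type).

We classify the infinite-dimensional algebras that are unions of a sequence of blocks $A_1\subset A_2\subset\cdots$. Over an algebraically closed field these are exactly Baranov's locally involution simple algebras of countable dimension.

**Known results.** The best explicit classification known to me is Baranov's [Ba, Theorems 4.1 and 5.2], which requires an algebraically closed field. It builds on work of Glimm [Gl], Dixmier [Di], Fack–Maréchal [FM] and Baranov–Zhilinskii [BZ].

Over other fields there are reductions to the isomorphism problem for ordered $K$-theoretic invariants, in the style of Elliott [El]. Goodearl–Handelman [GH] treat real algebras and real $C^*$-algebras. Ara [Ar] and Hazrat–Vaš [HV] treat matrices with the $*$-transpose over positive definite $*$-pythagorean fields. Kochetov–Yasumura [KY] recently classified unital limits of graded matrix algebras, again over algebraically closed fields. These results do not cover indefinite real involutions, or involutions over $\mathbb F_q$, $\mathbb Q_p$ or $\mathbb Q$.

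**What is new.** Theorem 1 is an explicit isomorphism criterion for all the fields above. It includes isomorphisms between limits of different types. Beyond Baranov's invariants it involves:

- up to two further Steinitz numbers and four real parameters for each real place;
- a congruence modulo 4, which does not follow from the other conditions;
- the Brauer classes that survive in the limit;
- in one unital case, a Clifford algebra or a set of finite places.

Section 7 also gives a Hasse principle and shows that it can fail. Unlike [Ba], we do not treat characteristic 2. We also do not treat building blocks whose symmetric centre is larger than $F$.

The intertwining method is Elliott's, and the estimates for the real parameters extend those of [BZ, Ba]. The main additional ingredients are a nilpotence lemma for hermitian bimodules (Lemma 4) and a prime-by-prime description of their numerical invariants (Lemmas 6 and 7).

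## 2. The invariants and the theorem

A *real place* $v$ is an ordering of $F$. Put $F_v=\mathbb R$ if $F$ is a number field, and $F_v=F$ if $F$ is real closed. The *finite places* are the non-archimedean completions if $F$ is global, and $F$ itself if $F$ is local. The other fields have none. Fix embeddings $\bar F\to\bar F_v=F_v(\sqrt{-1})$.

For a block $B$, let $\beta_B\in\operatorname{Br}(Z(B))$ be its Brauer class and $\beta_{B,p}$ its $p$-primary part. For the first kind $2\beta_B=0$. For unitary type, conjugation of the centre sends $\beta_B$ to $-\beta_B$.

### Hermitian bimodules

For blocks $B,C$, let $P(B,C)$ be the monoid of isometry classes of finite-dimensional unital $(B,C)$-bimodules with a nondegenerate $C$-valued hermitian form satisfying $h(bm,m')=h(m,b^*m')$. Composing with the reduced trace identifies these with hermitian modules over the semisimple algebra
$$E=B^{\rm op}\otimes_F C.$$

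By Witt cancellation, $P(B,C)$ embeds in its Grothendieck group $G(B,C)$. We write $x\ge0$ for $x\in P(B,C)$. Tensor product gives an associative product $G(B,C)\times G(C,C')\to G(B,C')$, written $xy$.

A homomorphism $f:B\to C$ has the class $[f]$ of $f(1)C$, with form $m^*m'$. Thus $[g\circ f]=[f][g]$. Let $u_B\in P(F,B)$ be the class of the unit map $F\to B$.

### Coordinates

Choose a simple right $B\otimes\bar F$-module $S_B$ for each block. Its dual $S_B^\vee$ is isomorphic to $S_B$ for the first kind, and is the other simple module for unitary type. For $x\in G(B,C)$ write
$$S_B\otimes x=lS_C+rS_C^\vee,$$
taking $l=r\in\frac12\mathbb Z$ if $C$ is of the first kind. As in [Ba], put
$$s(x)=l+r,\qquad c(x)=l-r.$$
Isomorphic quadratic centres are always identified so that they act by the same scalars on $S_B$ and $S_C$.

Call $v$ *active* for $B$ if $Z(B)\otimes F_v$ is a field. Give $B\otimes\bar F_v$ the involution $*\otimes\text{conjugation}$. For active $v$, this is a product of one or two matrix algebras, each stable under the involution.

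The Klein group $V=\{1,\epsilon,\tau,\epsilon\tau\}$ permutes its simple hermitian modules transitively. Here $\epsilon$ negates the form, and $\tau$ twists by conjugation of $\bar F_v$. Choose one of the two simple hermitian modules lying over $S_B$, and call it $o_B$.

If $v$ is active for $B$ and $C$, write
$$o_B\otimes x=\sum_{g\in V}m_g\,go_C,$$
with the $m_g$ constant on cosets of the stabiliser of $o_C$. Put
$$a_v(x)=m_1-m_\epsilon+m_\tau-m_{\epsilon\tau},\qquad b_v(x)=m_1-m_\epsilon-m_\tau+m_{\epsilon\tau}.$$
Then $s(x),c(x),a_v(x),b_v(x)$ are the values of the four characters of $V$ on $\sum m_gg$. If $v$ is inactive for $B$ or $C$, put $a_v(x)=b_v(x)=0$.

For example, take quadratic forms $\varphi,q,z$ and the natural embedding $\operatorname{End}(\varphi)\to\operatorname{End}(\varphi\otimes q\perp z)$. With the obvious choices it has $s=\dim q$, $a_v=\operatorname{sign}_vq$ and $c=b_v=0$.

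Let $X$ be the finite set of coordinates $s,c,a_v,b_v$, and put $\nu(x)=(\chi(x))_{\chi\in X}\in\mathbb Z^X$. Tensoring commutes with duality and with $V$, and it preserves hyperbolic modules. Hence $\nu$ is additive and
$$\nu(xy)=\nu(x)\nu(y).$$
On $G(F,B)$ the coordinates $c$ and $b_v$ vanish.

### Presentations

Let $A=\bigcup A_i$ be as in §1. Write $x_{ij}$ for the class of $A_i\subset A_j$, and put $x_i=x_{i,i+1}$, $u_i=u_{A_i}$ and $\beta_i=\beta_{A_i}$. After passing to a subsequence, the presentation is **reduced**, which means the following.

- All $A_i$ have the same type.
- Each $\chi\in X$ vanishes on every $x_i$ (it is *dead*) or on none (it is *live*).
- Each of these properties holds for no $i$ or for infinitely many $i$: $A_i\subset A_{i+1}$ is non-unital; $s(x_i)$ is even; $s(x_i)>1$; $|\chi(x_i)|<s(x_i)$, for a given $\chi$; $c(x_i)a_v(x_i)b_v(x_i)<0$, for a given $v$.

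The presentation is **odd** if all $s(x_i)$ are odd. For live $\chi$, define a Steinitz number and real numbers by
$$\Pi_\chi=\prod_i|\chi(x_i)|,\qquad \sigma_{\chi,i}=\frac{|\chi(x_{1i})|}{s(x_{1i})},\qquad \sigma_\chi=\lim_i\sigma_{\chi,i}\in[0,1].$$
For dead $\chi$ put $\sigma_\chi=0$. The equation $\Pi=q\Pi'$ means $\operatorname{ord}_p\Pi=\operatorname{ord}_pq+\operatorname{ord}_p\Pi'$ for all primes $p$.

A prime $p$ is **absorbed** if $p^\infty\mid\Pi_s$ and, when $c$ is live, $p^\infty\mid\Pi_c$. Thus 2 is absorbed exactly when the presentation is not odd.

Put $d_i=s(u_i)/s(x_{1i})$ and, for live $a_v$, put $\theta_{v,i}=a_v(u_i)/a_v(x_{1i})$. Since $u_{i+1}-u_ix_i\ge0$, the sequence $d_i$ is nondecreasing and
$$\sigma_{a_v,i+1}\,|\theta_{v,i+1}-\theta_{v,i}|\le d_{i+1}-d_i.\tag{1}$$
For $\eta=\pm1$ define
$$D=\bigcup_i(-\infty,d_i],\qquad D_{v,\eta}=\bigcup_i\bigl(-\infty,\ d_i+\eta\,\sigma_{a_v}\theta_{v,i}\bigr].$$
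Each of these sets records the limit of a nondecreasing sequence and whether that limit is attained. The algebra $A$ is unital if and only if $D$ has a maximum. In that case $d_i$ and $\theta_{v,i}$ are constant.

Suppose that $A'$ is a second algebra with the same live coordinates, and denote its data by primes. For $\lambda\in\mathbb Q^X$ define $\lambda(i,j)\in\mathbb Q^X$ by
$$\lambda_\chi(i,j)=\lambda_\chi\frac{\chi(x'_{1j})}{\chi(x_{1i})}\quad(\chi\text{ live}),\qquad \lambda_\chi(i,j)=0\quad(\chi\text{ dead}).$$

**Theorem 1.** *Let $A$ and $A'$ have reduced presentations. They are isomorphic as algebras with involution if and only if they have the same live coordinates and there is $\lambda\in\mathbb Q^X$, nonzero exactly at the live coordinates and with $\lambda_s>0$, satisfying (C1)–(C6).*

**(C1)** *For every live $\chi$,*
$$\Pi_\chi=|\lambda_\chi|\,\Pi'_\chi,\qquad \lambda_s\sigma_\chi=|\lambda_\chi|\,\sigma'_\chi,\qquad \sigma_\chi=1\iff\sigma'_\chi=1.$$

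**(C2)** *For every $v$ and every enumeration $\chi,\psi,\omega$ of $c,a_v,b_v$: if $\sigma_\chi=1$, then $\lambda_s\lambda_\omega=\lambda_\chi\lambda_\psi$; and if $\sigma_\chi\sigma_\psi\sigma_\omega>0$, then $\lambda_\chi\lambda_\psi\lambda_\omega>0$.*

**(C3)** *$D'=\lambda_sD$. For every live $a_v$ and $\eta=\pm1$, we have $D'_{v,\eta\operatorname{sgn}\lambda_{a_v}}=\lambda_sD_{v,\eta}$. If $A$ is unital, then also $\theta'_{v,1}=\lambda_{a_v}\theta_{v,1}$ for every live $a_v$.*

**(C4)** *If $c$ is live, the blocks of both presentations have the same centre. Moreover, for each non-absorbed prime $p$ and all large $i,j$, either $\beta_{i,p}=\beta'_{j,p}=0$, or $\kappa=\lambda_c(i,j)/\lambda_s(i,j)$ is a $p$-adic unit and*
$$\beta'_{j,p}=\kappa\,\beta_{i,p}\in\{\beta_{i,p},-\beta_{i,p}\}.$$

**(C5)** *If the presentations are odd, they have the same type. In that case $\beta_1=\beta_1'$ for the first kind, while for unitary type*
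$$\lambda_s\lambda_c\lambda_{a_v}\lambda_{b_v}\equiv1\pmod{4\mathbb Z_{(2)}}\quad\text{at every active }v.$$

**(C6)** *Suppose the presentations are odd, $A$ is unital and $A_1$ has even degree. For orthogonal type, the Clifford algebras of $A_1$ and $A'_1$ are Morita equivalent over $F$. For unitary type, $A_1$ and $A'_1$ are hyperbolic at the same finite places.*

For algebraically closed $F$, only (C1) for $s$ and $c$, the equation $D'=\lambda_sD$, and equality of types in the odd case remain. This is Baranov's classification in characteristic $\ne2$. His symmetry index is $\sigma_c$, and $D$ records his density type and, up to normalisation, the inverse of his density index.

## 3. Finite-dimensional input

We use Witt cancellation, hermitian Morita theory and the following facts. They apply to every finite extension $L$ of $F$. For (K1)–(K4) see [Sch, Chapters 6, 7 and 10]. Two forms *have the same signatures* if they are isometric at every real place.

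**(K1)** Over an involution simple algebra, all indecomposable hermitian modules have the same underlying module. For unitary type, every self-dual module carries a hermitian form. Over a real closed field, the monoid of hermitian modules is free.

**(K2)** Period equals index in $\operatorname{Br}(L)$. The ideal $I^3L$ of the Witt ring is detected by signatures. Weak approximation holds at the real places.

**(K3)** A hermitian or skew-hermitian form of rank at least 5 over a division algebra is isotropic if it splits off a hyperbolic plane at every real place. This combines the local theory with the Hasse principles of Hasse–Minkowski, Landherr and Kneser.

**(K4)** For a symplectic involution, hermitian forms on a given module are classified by their signatures. For a unitary involution with centre $K/L$, they are classified by their signatures and their determinant in $L^\times/N_{K/L}K^\times$.

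**(K5)** A hermitian form that is hyperbolic at all real places has 2-power order in the Witt group [LU].

**(K6)** Two orthogonal involutions on a central simple algebra of even degree are conjugate if they have the same signatures and their Clifford algebras are isomorphic over $L$ [LT].

We record a consequence of (K4).

**(S)** In the unitary case, take two forms with the same signatures on a module of odd reduced dimension $n$. Then, up to isometry, they differ by a scalar $\alpha\in L^\times$ that is positive at all active places.

Indeed, let $\alpha$ be the ratio of their determinants. It is positive at active places because the signatures agree. Scaling by $\alpha$ multiplies the determinant by $\alpha^n$, which equals $\alpha$ modulo norms.

## 4. Hermitian bimodules

**Lemma 1.** *An element $x\in P(B,C)$ is the class of a homomorphism if and only if $u_Bx\le u_C$. Homomorphisms with the same class are conjugate by a unitary element of $C$.*

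*Proof.* The element $u_Bx$ is the underlying hermitian $C$-module of $x$. The orthogonal summands of $C$ are the modules $eC$ with $e=e^*=e^2$. The endomorphism algebra of $eC$ is $eCe$, with adjoint involution $*$. This proves the first claim.

By Witt's theorem, a bimodule isometry $f(1)C\to g(1)C$ extends to an isometry of $C$. That isometry is left multiplication by a unitary $w$, and $wf(b)=g(b)w$ for all $b$. ∎

Let $J\subset G$ be the ideal of elements whose underlying virtual module is zero, that is, those with $s=c=0$. Let $T=\ker\nu\subset J$. Write $x_v$ for the scalar extension of $x$ to $F_v$.

**Lemma 2.** *Let $x\in G(B,C)$. For each $v$, let $y_v$ be a virtual hermitian bimodule over $F_v$ with the same underlying module as $x_v$. Then some $y\in x+J$ has the localisations $y_v$. If the underlying module of $x$ is an actual module and all $y_v\ge0$, we can take $y\ge0$.*

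*Proof.* Consider the last case. The module carries a nondegenerate form by (K1), so only number fields need an argument. All hermitian forms on the module make up an $F$-vector space, and nondegenerate isometry classes over $\mathbb R$ are open. Now apply weak approximation. The general case follows by adding a large hyperbolic module and then subtracting it. ∎

Let $\Lambda\subset\mathbb R^X$ be the cone defined by $\mu_s\ge|\mu_c|$ and, for each $v$, by the *inequalities at $v$*:
$$\mu_s+\mu_c\ge|\mu_{a_v}+\mu_{b_v}|,\qquad \mu_s-\mu_c\ge|\mu_{a_v}-\mu_{b_v}|.$$
Regard these four coordinates as the character values of an element of $\mathbb R[V]$. The inequalities at $v$ say that its coefficients are nonnegative. Thus $\Lambda$ is closed under sums and products.

For any enumeration $\chi,\psi,\omega$ of $c,a_v,b_v$, the inequalities at $v$ read $\mu_s\pm\mu_\chi\ge|\mu_\psi\pm\mu_\omega|$. This gives the following.

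- **(V1)** They imply $|\mu_\psi|+|\mu_\omega|\le\mu_s+|\mu_\chi|$.
- **(V2)** They hold if $|\mu_\chi|+|\mu_\psi|+|\mu_\omega|\le\mu_s$. The converse is true when $\mu_\chi\mu_\psi\mu_\omega<0$.
- **(V3)** If $|\mu_\chi|=\mu_s>0$, they are equivalent to $\mu_s\mu_\omega=\mu_\chi\mu_\psi$ and $|\mu_\psi|\le\mu_s$.
- **(V4)** If $\mu_s>0$ and $\mu_\chi\mu_\psi\mu_\omega>0$, taking absolute values of the four coordinates amounts to translation by an element of $V$.

**Lemma 3.**

(a) *$\nu(P)\subset\Lambda$. If $\nu(x)\in\Lambda$, then all $x_v\ge0$, and $\nu(x)=\nu(y)$ for some $y\ge0$.*

(b) *Elements of $T$ vanish at all real places and have 2-power order.*

(c) *Suppose $\nu(x)\in\Lambda$ and the underlying module of $x$ has length at least 5 over each involution simple factor of $E$. Then $x\ge0$.*

*Proof.* (a) The first claim follows from the definitions. Let $\nu(x)\in\Lambda$. Since $s\ge|c|$, the underlying module is an actual module.

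If $v$ is inactive for $B$ or $C$, all forms over $E\otimes F_v$ are hyperbolic, so $x_v\ge0$. Otherwise, by Morita theory, a virtual hermitian $E\otimes\bar F_v$-module is the same as an $\epsilon$-equivariant integer matrix indexed by the simple hermitian modules of $B\otimes\bar F_v$ and $C\otimes\bar F_v$. The matrix of $x\otimes\bar F_v$ is nonnegative, so $x\otimes\bar F_v\ge0$. Restricting scalars gives $2x_v\ge0$, and hence $x_v\ge0$ by (K1). Lemma 2 now supplies $y$.

(b) Apply (a) to $x$ and $-x$. Then use (K5) and the fact that $J$ embeds in the Witt group.

(c) Work over one factor. The claim is clear if forms over that factor are determined by their modules. Otherwise pass by Morita theory to a division algebra, and write $x=h-k\mathbb H$ with $h$ anisotropic and $\mathbb H$ the hyperbolic plane. If $k>0$, then (a) shows that $h$ contradicts (K3). ∎

The next lemma uses the classical device of writing a pair of forms as a Scharlau transfer.

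**Lemma 4.** *Every product of three composable elements of $J$ lies in $2G$.*

*Proof.* An element $x\in J(B,C)$ is a difference $h-h'$ of two forms on one module. Thus $h'=h(w\,\cdot,\cdot)$ for a self-adjoint bimodule automorphism $w$. Multiplying $w$ by the square of a unit of $F[w]$ does not change the class of $h'$.

We may therefore assume that $F[w]$ is étale. In characteristic 0, replace $w$ by its semisimple part, since its unipotent part is a square in $F[w]$. In odd characteristic $p$, replace $w$ by $w^{p^n}$ for large $n$.

Now $h$ is the transfer, under the trace of $F[w]/F$, of a form with values in $C\otimes F[w]$. Hence $x$ is a sum of elements
$$\operatorname{Tr}_{L/F}\bigl((1-\langle w\rangle)\tilde x\bigr),\qquad w\in L^\times,\quad \tilde x\in G(B_L,C_L),$$
with $L/F$ finite separable.

We have the projection formulas $\operatorname{Tr}(\tilde x)y=\operatorname{Tr}(\tilde xy_L)$ and $x\operatorname{Tr}(\tilde y)=\operatorname{Tr}(x_L\tilde y)$. Scalar extension preserves $J$, and multiplication by quadratic forms over $L$ commutes with the product. Apply the decomposition successively to the three factors. Their product becomes a sum of transfers of multiples of elements
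$$(1-\langle w_1\rangle)(1-\langle w_2\rangle)(1-\langle w_3\rangle)\in GW(L).$$

Choose $w_0\in L^\times$ negative exactly at the orderings where $w_1,w_2,w_3$ are all negative. By (K2), the displayed element equals $4(1-\langle w_0\rangle)$, since both have dimension zero, lie in $I^3L$ and have the same signatures. ∎

The *multiplicity function* $m(x)$ assigns to each point of $\operatorname{Spec}(Z(B)\otimes Z(C))$ the reduced dimension of the corresponding component of $x$. Its values are $l,r$ if $C$ is unitary, and $s(x)$ otherwise. By (K1) and (K2) we have:

**(M)** An integer function $m$ comes from a virtual $E$-module if and only if $m\,(\beta_C-\beta_B)=0$ in $\operatorname{Br}(Z(B)\otimes Z(C))$. If such an $m$ is invariant under the involution, then $2m$ comes from $G(B,C)$, by the hyperbolic construction. If $B$ and $C$ are unitary, so does $m$ itself.

Put $X(B)=\{\chi:\chi([\mathrm{id}_B])=1\}$. Let $X(B,C)=X(B)\cap X(C)$, with $c$ removed if the centres are not isomorphic. Then $\nu(x)$ is supported on $X(B,C)$. For the removed coordinate, this holds because some Galois automorphism swaps the two simple modules of just one of the blocks.

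**Lemma 5.** *Let $B,C$ be both of the first kind or both unitary, and let $x\in P(B,C)$ have odd $s(x)$.*

(a) *$B$ and $C$ have the same type and centre, and for the first kind $\beta_B=\beta_C$. Also $X(B)=X(C)$, and $\chi(x)$ is odd for every $\chi$ in this set.*

(b) *Multiplication by $x$ is a bijection $T(C,C')\to T(B,C')$ for every block $C'$.*

(c) *Suppose $u_Bx=u_C$. Then $B$ and $C$ are hyperbolic at the same finite places. If they are orthogonal of even degree, their Clifford algebras are Morita equivalent over $F$.*

*Proof.* Let $x^\vee\in P(C,B)$ be obtained by exchanging sides through the involutions. It has the same multiplicities as $x$.

(a) For the first kind, the odd number $s(x)$ kills the 2-torsion class $\beta_C-\beta_B$. If the types differed, the multiplicity space over $\bar F$ would carry a nondegenerate alternating form of odd dimension. For unitary type, $c(x)$ is odd, so the centres agree.

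Thus the same places are active for $B$ and $C$. For $\chi\in X(C)$ the definitions give $\chi(x)\equiv s(x)\pmod 2$, so $\chi\in X(B)$. For the reverse inclusion use $x^\vee$.

(b) Put $w=xx^\vee$. For the first kind, $w\equiv s(w)\pmod J$. For unitary type write $w=w_0+w_1$, where the two actions of the centre agree on $w_0$ and are conjugate on $w_1$. If these parts have multiplicities $l,r$, then
$$w^2\equiv l^2+r^2+2w_0w_1\pmod J.$$
In both cases $w^2=1+e$ with $e\in2G+J$. Lemma 4 gives $e^{3n}\in2^nG$. Hence $xx^\vee$ acts bijectively on every 2-primary torsion module over $G(B,B)$. The same argument applies to $x^\vee x$. Now use Lemma 3(b).

(c) Witt groups at finite places are 2-primary torsion by (K5). The argument for (b) shows that $x$ induces bijections between them. This proves the first claim.

In the orthogonal case $C\cong B\otimes\operatorname{End}(q)$ with $\dim q$ odd. Let $\Omega$ be the function field of the Severi–Brauer variety of $B$. Over $\Omega$ the involutions are adjoint to forms $\varphi$ and $\varphi\otimes q$. Since $q$ is congruent to a one-dimensional form modulo $I^2$, the form $\varphi\otimes q$ is congruent to a scalar multiple of $\varphi$ modulo $I^3$. So the two even Clifford algebras over $\Omega$ have the same centre and the same Brauer class.

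As $F$ is algebraically closed in $\Omega$, the Clifford algebras of $B$ and $C$ have the same centre $Z$. By Amitsur's theorem, their classes differ on each field factor of $Z$ by a multiple of $\beta_B$. By [KMRT, (9.12)], conjugation of $Z$ adds $\beta_B$ to each of these classes. Hence the classes agree up to conjugation of $Z$. ∎

If $B,C$ are of the first kind with the same type and Brauer class, then $E$ is split orthogonal. In that case $P(B,C)$ is the monoid of quadratic forms, $s$ is the dimension, and the other coordinates in $X(B)$ are the signatures up to sign. An element with $s=1$ has an inverse in $P(C,B)$.

Put $N=N(B,C)=\nu G(B,C)$ and $N_{(p)}=N\otimes\mathbb Z_{(p)}$. For a vector $\mu$, let $(R_p)$ be the condition
$$\begin{cases}\dfrac{\mu_s+\mu_c}2(\beta_C-\beta_B)_p=0=\dfrac{\mu_s-\mu_c}2(\beta_C+\beta_B)_p&\text{if }c\in X(B,C),\\[2mm] \mu_s\beta_{B,p}=0\ \text{ and }\ \mu_s\beta_{C,p}=0&\text{otherwise.}\end{cases}$$

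**Lemma 6.** *$N$ has finite index in $\mathbb Z^{X(B,C)}$. Let $\mu\in\mathbb Z_{(p)}^{X(B,C)}$.*

(a) *For odd $p$, we have $\mu\in N_{(p)}$ if and only if $(R_p)$ holds.*

(b) *Let $p=2$, and let $\mu_\chi$ be a unit for all $\chi\in X(B,C)$. If $B,C$ are of the first kind, then $\mu\in N_{(2)}$ if and only if they have the same type and Brauer class. If they are unitary with the same centre, then $\mu\in N_{(2)}$ if and only if $(R_2)$ holds and $\mu_s\mu_c\mu_{a_v}\mu_{b_v}\equiv1\pmod4$ at every active $v$.*

*Proof.* Let $\chi\in X(B,C)$ be $a_v$ or $b_v$. The $V$-equivariant map $o_B\mapsto\sum_g\chi(g)\,go_C$ comes from a virtual hermitian $E\otimes\bar F_v$-module. The restriction of scalars of that module to $F_v$ induces twice this map. By Lemma 2, $\nu(J)$ therefore contains 8 times the unit vector at $\chi$. With (M), this gives finite index, and it reduces (a) to the coordinates $s$ and $c$.

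If $c\in X(B,C)$, the two parts of $E$ have classes $\beta_C-\beta_B$ and $\beta_C+\beta_B$. So (M) gives $(R_p)$.

Otherwise the multiplicity function is constant, and (M) gives $\mu_s(\beta_C-\beta_B)_p=0$ over $Z(B)\otimes Z(C)$. Each of the two $p$-primary classes is either zero or negated by conjugating its own centre. Restriction to $Z(B)\otimes Z(C)$ is injective on odd torsion. So the condition is again $(R_p)$. This proves (a).

For the first kind, (b) follows from Lemma 5(a) and the remark before this lemma. Virtual quadratic forms realise all tuples of dimension and signatures having the same parity.

For unitary type, (M) and Lemma 2 describe $N$ exactly. The numbers $l,r$ must be integers killing $\beta_C-\beta_B$ and $\beta_C+\beta_B$ respectively, and all the $m_g$ at active places must be integers. Here $4m_g$ is the sum of the four coordinates with an even number of sign changes. For odd coordinates, such a sum is divisible by 4 exactly when their product is $1$ modulo 4. ∎

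**Lemma 7.** *Let $p$ be absorbed by a reduced presentation. For all $i,n$ and all large $j$, we have $x_{ij}\in p^nG+J$. If $p=2$, then $x_{ij}\in2^nG$ for all large $j$.*

*Proof.* Let $x\in G(B,C)$ and $y\in G(C,C')$, and suppose that an integer $d$ divides $m(x)$ and $m(y)$. On $\operatorname{Spec}(Z(B)\otimes Z(C)\otimes Z(C'))$, the function $m(x)m(y)/d$ is a multiple of both $m(x)$ and $m(y)$. It therefore kills
$$\beta_{C'}-\beta_B=(\beta_{C'}-\beta_C)+(\beta_C-\beta_B).$$
Corestriction to $Z(B)\otimes Z(C')$ shows that $m(xy)/d$ kills $\beta_{C'}-\beta_B$. By (M), $2xy\in dG+J$.

Since $p$ is absorbed, for large $j$ we can factor $x_{ij}=xy$ as above with $d=p^{n+1}$. This gives the first claim; for $p=2$ use that $G/J$ is torsion-free. For the second claim, Lemma 4 shows that a product of $3n$ elements of $2G+J$ lies in $2^nG$. ∎

## 5. The numerical problem

Fix two reduced presentations with the same live coordinates. Let $\lambda$ be nonzero exactly at those coordinates, with $\lambda_s>0$. Let $\lambda'(j,i)$ be the inverse of $\lambda(i,j)$ on live coordinates, and zero elsewhere.

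Say that $\lambda$ **intertwines** if, for every $i$ and all large $j$,
$$\lambda(i,j)\in N(A_i,A'_j),\qquad \lambda(i,j)\in\Lambda,\qquad \nu(u'_j)-\nu(u_i)\lambda(i,j)\in\Lambda,\tag{2}$$
and the same holds for $\lambda'$ with the two presentations exchanged. Each condition in (2) persists when $j$ increases. For the first condition it is enough to consider large $i$, because $\lambda(i,j)=\nu(x_{ik})\lambda(k,j)$.

**Proposition 8.** *$\lambda$ intertwines if and only if (C1)–(C5) hold.*

*Proof.* Both sides are symmetric in the two presentations. We treat the three conditions in (2) in turn.

**Step 1: membership in $N$.** The Steinitz equations in (C1) say exactly that $\lambda(i,j)$ is integral for $j\gg i$ and that $\lambda'(j,i)$ is integral for $i\gg j$. So we may assume them. The two presentations then absorb the same primes.

Membership in $N$ forces equality of the centres when $c$ is live. By Lemma 5(a), it also forces equality of the types in the odd case. We may therefore assume these as well.

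By finite index, a given $\lambda(i,j)$ lies in $N_{(p)}$ for all but finitely many $p$. This persists as $j$ grows, so we can work one prime at a time.

*Absorbed $p$.* Fix $i,j$, and choose $n$ with $p^n\lambda(i,j)\in N_{(p)}$. We have $\lambda(i,k)=\lambda(i,j)\nu(x'_{jk})$. For $p=2$, Lemma 7 puts this in $N_{(2)}$ for large $k$. For odd $p$, Lemma 7 shows that its $s$- and $c$-coordinates are eventually those of an element of $N_{(p)}$, and Lemma 6(a) applies. So no condition arises.

*Non-absorbed odd $p$, with $c$ dead.* For large $i$, the number $s(x_i)$ is prime to $p$ and $c(x_i)=0$. Then $(R_p)$ for $\nu(x_i)$ gives $\beta_{i,p}=0$. Likewise $\beta'_{j,p}=0$ for large $j$. Again no condition arises.

*Non-absorbed $p$, with $c$ live.* Let $\mu$ be $p$-integral, with $\mu_s$ or $\mu_c$ a unit, and both units if $p=2$. Then one of $(\mu_s\pm\mu_c)/2$ is a unit. With the corresponding sign, $(R_p)$ reads
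$$\beta_{C,p}=\pm\beta_{B,p},\qquad(\mu_s\mp\mu_c)\beta_{B,p}=0.$$
Equivalently, either both classes vanish, or $\mu_c/\mu_s$ is a unit and
$$\beta_{C,p}=(\mu_c/\mu_s)\,\beta_{B,p}\in\{\pm\beta_{B,p}\}.$$
Applied to $\nu(x_i)$ and $\nu(x'_j)$, this shows that the validity of the relation in (C4) does not depend on the large indices $i,j$. Applied to $\lambda(i,j)$ with $j\gg i\gg0$, it shows that this relation is equivalent to $(R_p)$.

*The remaining condition at 2, in the odd case.* By Lemma 5(a), the live coordinates are those in $X(A_i)$, and they are odd on every $x_i$ and $x'_j$. So the live coordinates of $\lambda(i,j)$ are 2-adic units, and Lemma 6(b) applies. In the unitary case, $\nu(x_i)$ and $\nu(x'_j)$ satisfy the congruence modulo 4. Hence $\lambda(i,j)$ satisfies it exactly when $\lambda$ does. This gives (C5).

Thus the first condition in (2), in both directions, is equivalent to the Steinitz equations together with (C4) and (C5).

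**Step 2: positivity.** For live $\chi$ put
$$\rho_\chi(i,j)=\frac{|\lambda_\chi(i,j)|}{\lambda_s(i,j)}=\frac{|\lambda_\chi|\,\sigma'_{\chi,j}}{\lambda_s\,\sigma_{\chi,i}},$$
and put $\rho_\chi=0$ for dead $\chi$.

We need two observations about a presentation and a place $v$. First, if two of $\sigma_c,\sigma_{a_v},\sigma_{b_v}$ are positive, so is the third. To see this, apply (V1) to $\nu(x_{ij})$ with $i$ large. Second, in that case $c(x_i)a_v(x_i)b_v(x_i)>0$ for large $i$ by (V2), and hence for all $i$ because the presentation is reduced.

*Necessity.* Suppose the second condition in (2) holds in both directions. Then $\rho_\chi(i,j)\le1$ for $j\gg i$. Taking limits and using symmetry gives $\lambda_s\sigma_\chi=|\lambda_\chi|\sigma'_\chi$. Consequently, for live $\chi$,
$$\rho_\chi(i,j)\ \searrow\ \sigma_\chi/\sigma_{\chi,i}\qquad(j\to\infty).\tag{3}$$

If $\sigma_\chi=1$, then $\rho_\chi\le1$ and (3) force $\sigma'_{\chi,j}$ to be eventually constant. Hence $\sigma'_\chi=1$. Applying (V3) to $\lambda(1,j)$ and $\nu(x'_{1j})$ gives the first part of (C2).

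If all three parameters at $v$ are positive, the three ratios in (3) exceed $1/2$ for large $i$. Then (V2) and the second observation give the second part of (C2).

*Sufficiency.* Assume (C1) and (C2), so that (3) holds. If $\sigma_\chi=1$, then $\rho_\chi=1$. Otherwise its limit in $j$ is less than 1. So $\rho_\chi(i,j)\le1$ for large $j$. It remains to check the inequalities at each $v$. There are three cases for $\sigma_c,\sigma_{a_v},\sigma_{b_v}$.

*One of them equals 1.* Use (C2) and (V3).

*None equals 1, and at most one is positive.* The sum of the three ratios has limit less than 1. Use (V2).

*All lie in $(0,1)$.* By (V4), the four numbers $|\chi(x_k)|/s(x_k)$ are the character values of a probability measure $\pi_k$ on $V$. It has positive mass at the identity, since its character values are positive. No parameter equals 1, so the supports of the $\pi_k$ along any tail generate $V$. Hence $\pi_i*\cdots*\pi_k$ has full support for some $k$, and so does the infinite convolution $\pi_i*\pi_{i+1}*\cdots$.

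By (3), the vector $|\lambda(i,j)|/\lambda_s(i,j)$ converges at $v$ to this measure. It therefore has positive coefficients for large $j$. By (C2) and (V4), so does $\lambda(i,j)$.

**Step 3: the units.** We may now assume (C1), (C2), (C4) and (C5). Fix $i$ and put
$$w_j=\nu(u'_j)-\nu(u_i)\lambda(i,j).$$
Its coordinates $c$ and $b_v$ vanish. Its $s$-coordinate has the sign of $d'_j-\lambda_sd_i$. For live $a_v$ and $k\ge j$, the inequalities at $v$ for $w_j\nu(x'_{jk})$ read
$$\sigma'_{a_v,k}\,|\theta'_{v,j}-\lambda_{a_v}\theta_{v,i}|\le d'_j-\lambda_sd_i.\tag{4}$$
By (C1), the limit of (4) as $k\to\infty$ is the pair of inequalities
$$\lambda_s(d_i+\eta\,\sigma_{a_v}\theta_{v,i})\le d'_j+\eta\operatorname{sgn}(\lambda_{a_v})\,\sigma'_{a_v}\theta'_{v,j}\qquad(\eta=\pm1).\tag{5}$$

Suppose the third condition in (2) holds in both directions. Then the equalities of sets in (C3) follow. In the unital case $w_j\in\Lambda$ has zero $s$-coordinate, so $w_j=0$. This gives the last part of (C3).

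Conversely, assume (C3). In the unital case $w_j=0$ for $j\ge2$.

In the non-unital case, note that $w_k-w_j\nu(x'_{jk})\in\Lambda$. So for each defining inequality of $\Lambda$, it suffices to find $j<k$ such that $w_j\nu(x'_{jk})$ satisfies it. For large $j$ we have $d'_j\ge\lambda_sd_i$. This handles the $s$-coordinate and all places where $a_v$ is dead.

Let $a_v$ be live. If $\sigma'_{a_v}=1$, then (4) is the same as (5), which holds for large $j$ by (C3). Otherwise $\sigma'_{a_v,j}>\sigma'_{a_v}$ for all $j$. By (1), the right side of (5) then increases strictly at every non-unital step. So (5) is strict for large $j$, and (4) follows for large $k$. ∎

## 6. Proof of Theorem 1

### Necessity

Let $f:A\to A'$ be an isomorphism. For $j\gg i$, let $y_{ij}$ be the class of $f:A_i\to A'_j$. Define $z_{jk}$ in the same way from $f^{-1}$. Then
$$y_{ij}z_{jk}=x_{ik},\qquad x_{hi}\,y_{ij}\,x'_{jk}=y_{hk},$$
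and symmetrically.

It follows that the live coordinates agree, and that for live $\chi$ the number
$$\lambda_\chi=\chi(x_{1i})\chi(y_{ij})/\chi(x'_{1j})$$
is independent of $i,j$. For large $j$ we have $\nu(y_{ij})=\lambda(i,j)$, and similarly for $f^{-1}$. By Lemmas 1 and 3(a), $\lambda$ intertwines. Proposition 8 gives (C1)–(C5).

For (C6), apply Lemma 5(c) to the unital embeddings of $A_1$ and $A'_1$ in $A'_j$.

### Sufficiency

By Proposition 8, $\lambda$ intertwines. Call $y\in P(A_i,A'_j)$ *good* if $\nu(y)=\lambda(i,j)$ and $u_iy\le u'_j$. Define good classes in the other direction using $\lambda'$. To *push forward* a class is to multiply it by an inclusion class $x'_{jk}$ or $x_{jk}$ with $k$ large.

**Claim A.** *In the non-unital case, every $y\ge0$ with $\nu(y)=\lambda(i,j)$ becomes good after pushing forward.*

By (2) we may assume $\nu(u'_j-u_iy)\in\Lambda$. We have
$$u'_k-u_iyx'_{jk}=(u'_j-u_iy)x'_{jk}+\sum_{m=j}^{k-1}(u'_{m+1}-u'_mx'_m)\,x'_{m+1,k}.$$
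Each non-unital step contributes a nonzero module. So the length tends to infinity with $k$, and Lemma 3(c) applies.

**Claim B.** *There is a good class, possibly after changing some signs of $\lambda$ in the unital case. The change preserves the first two conditions in (2) in both directions.*

By Lemma 3(a), choose $y\in P(A_1,A'_j)$ with $\nu(y)=\lambda(1,j)$ and $j$ large. Claim A settles the non-unital case.

In the unital case, $t=u'_j-u_1y$ lies in $T$. If the presentations are not odd, pushing forward kills $t$, by Lemmas 3(b) and 7. So assume they are odd. Then the degrees of all blocks have the same parity, and the forms $u_1y$ and $u'_j$ have the same module and the same signatures.

*Symplectic type.* We have $t=0$ by (K4).

*Unitary type, odd degree.* By (S), $u'_j=u_1\langle\alpha\rangle y$ for a scalar $\alpha$ with $\nu(\langle\alpha\rangle y)=\nu(y)$.

*Orthogonal type, odd degree.* Lemma 5(b), applied to $u_1$, gives $t=u_1t'$ with $t'\in T$. Since $A'$ is unital and infinite-dimensional, $s(x'_{jk})\to\infty$. By Lemma 3(c), $y+t'$ becomes good after pushing forward.

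For even degree, let $B$ be the endomorphism algebra of the hermitian module $u_1y$, with its adjoint involution. Then $A_1$ embeds unitally in $B$ with odd $s$. By Lemma 5(c) and (C6), the invariants named in (C6) agree for $B$ and $A'_j$.

*Unitary type, even degree.* Consider a finite place where the centre stays a field. There are two forms of the given even reduced dimension, and exactly one of them is hyperbolic. Thus $u_1y$ and $u'_j$ have the same determinant at every place. The Hasse norm theorem and (K4) give $t=0$. Over a finite field every scalar is a norm, so the same conclusion holds.

*Orthogonal type, even degree.* The Clifford algebras of $B$ and $A'_j$ are Morita equivalent and have the same dimension, so they are isomorphic. By (K6), $B\cong A'_j$. Hence $u'_j=u_1\langle\alpha\rangle y$ for some $\alpha\in F^\times$. Replace $y$ by $\langle\alpha\rangle y$, and multiply $\lambda_{a_v}$ and $\lambda_{b_v}$ by $\operatorname{sgn}_v\alpha$. Scaling forms by $\alpha$ preserves $N\cap\Lambda$. This proves Claim B.

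**Claim C.** *For every good $y\in P(A_i,A'_j)$, there are $k>i$ and a good $z\in P(A'_j,A_k)$ with $yz=x_{ik}$.*

It is enough to find $z\ge0$ with $\nu(z)=\lambda'(j,k)$ and $yz=x_{ik}$. In the non-unital case, Claim A then applies with the presentations exchanged. In the unital case $u'_j=u_iy$, so $u'_jz=u_k$.

By Lemma 3(a), choose $k>i$ and $z_0\ge0$ with $\nu(z_0)=\lambda'(j,k)$. Then $t=x_{ik}-yz_0$ lies in $T$. If the presentations are not odd, pushing forward kills $t$, by Lemmas 3(b) and 7.

Assume they are odd, so that $s(y)$ is odd. By Lemma 5(b), $t=yt'$ with $t'\in T$. Thus $z_1=z_0+t'$ satisfies $yz_1=x_{ik}$, and only positivity is in question.

*First kind, $\Pi_s$ infinite.* The length of $z_1x_{km}$ equals its $s$-coordinate and tends to infinity with $m$. Apply Lemma 3(c).

*First kind, $\Pi_s$ finite.* Here $s(x_{ik})=1$, so $s(y)=1$. Take $z=y^{-1}x_{ik}$.

*Unitary type with split centre.* All forms over $E$ are hyperbolic, so $t=0$.

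*Unitary type with centre a field and $\sigma_c=1$.* The classes $x_{ik}$ and $yz_0$ are supported on the same simple factor of $E$. They have the same odd reduced dimension and the same signatures. By (S), we can take $z=\langle\alpha\rangle z_0$.

*Unitary type with centre a field and $\sigma_c<1$.* Infinitely many $x_m$ have both components nonzero. After tensoring a bimodule with such an $x_m$, each of the two components has length at least the previous total length. The other steps do not decrease the total length. So both components of $z_1x_{km}$ have length at least 5 for suitable $m$, and Lemma 3(c) applies. This proves Claim C.

Claim C also holds with the presentations exchanged. Starting from Claim B, we obtain good classes
$$A_{i_1}\to A'_{j_1}\to A_{i_2}\to A'_{j_2}\to\cdots$$
with increasing indices, whose consecutive products are the inclusion classes.

By Lemma 1, each class comes from a homomorphism. Conjugating these homomorphisms successively by unitaries makes all consecutive composites equal to the inclusions. The resulting maps between $A$ and $A'$ are mutually inverse isomorphisms. ∎

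## 7. Consequences and examples

**Corollary 9.** *Let $F$ be finite. Then $A\cong A'$ if and only if the following hold.*

1. *$A\otimes\bar F\cong A'\otimes\bar F$.*
2. *If $c$ is live, the blocks have the same centre.*
3. *In the odd, unital, orthogonal case of even degree, $A_1$ and $A_1'$ have the same discriminant.*

*Proof.* There are no real or finite places, and all Brauer groups vanish. So a Clifford algebra is determined up to Morita equivalence by its centre. Now compare Theorem 1 over $F$ and over $\bar F$. ∎

**Corollary 10 (Hasse principle).** *Let $F$ be global. Let $A,A'$ be non-unital unions of blocks of the first kind that are isomorphic over every completion of $F$. If $F$ has at most one real place, or if $D\ne\mathbb R$, then $A\cong A'$. Over every number field with at least two real places, the conclusion can fail when $D=\mathbb R$.*

*Proof.* The presentations remain reduced over each completion. Conditions (C4) and (C6) are vacuous. Condition (C5) follows from its local versions and the Hasse principle for Brauer classes.

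Conditions (C1)–(C3) couple different real places only through $\lambda_s$. If $D\ne\mathbb R$, then $\lambda_s$ is determined by $D'=\lambda_sD$. So under either hypothesis the local solutions combine to a global one.

For the counterexample, fix a real place $v_0$. Let $q_1$ be a binary form of negative index 1 at every real place. Let $q_1'$ be a binary form of negative index 2 at $v_0$ and 1 at the other real places. Put
$$q_{i+1}=q_i\perp q_i\perp(2^i\times\langle1\rangle),\qquad A_i=\operatorname{End}(q_i),$$
with the diagonal embeddings. Define $A'$ in the same way from $q_1'$.

For both algebras, $\Pi_s=\Pi_{a_v}=2^\infty$, $\sigma_{a_v}=1$ and $D=D_{v,1}=\mathbb R$. The set $D_{v,-1}$ is $(-\infty,2n_v]$, where $n_v$ is the initial negative index at $v$. The conditions hold at $v_0$ exactly for $\lambda_s=2$, and at the other real places exactly for $\lambda_s=1$. At all remaining places $\lambda_s=1$ works. Thus $A$ and $A'$ are isomorphic over every completion, but not over $F$. ∎

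**Example 11 (the congruence modulo 4 is needed).** Let $F=\mathbb R$ and $n_k=(k+2)!-1$. In the coordinates $(s,c,a_v,b_v)$, put
$$w_k=(n_k+2,\ n_k,\ n_k,\ n_k)\in\Lambda.$$
The product of the coordinates of $w_k$ is $3$ modulo 4. So a product of two such vectors has nonnegative integer coefficients $m_g$.

Such a product is realised by the embedding $\operatorname{End}(W)\to\operatorname{End}(W')$, where $W$ is a complex hermitian space and
$$W'=m_1W\perp m_\epsilon(-W)\perp m_\tau\overline W\perp m_{\epsilon\tau}(-\overline W)\perp H$$
with $H$ hyperbolic.

Construct $A$ with $\nu(x_i)=w_{2i-1}w_{2i}$ and $A'$ with $\nu(x'_i)=w_{2i}w_{2i+1}$. Choose the spaces $H$ so large that $d_i,d'_i\to\infty$. Then all the sets in (C3) equal $\mathbb R$, and the parameters $\sigma_c,\sigma_{a_v},\sigma_{b_v}$ of both algebras lie in $(0,1)$. The vector $\lambda=w_1$ satisfies every condition of Theorem 1 except the congruence.

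Every prime has finite exponent in each Steinitz number, so (C1) forces $|\lambda|=w_1$. Condition (C2) forces the product of the coordinates of $\lambda$ to be positive. That product is therefore $3$ modulo 4, and $A\not\cong A'$.

**Remark 12.** Some restriction on the field is necessary. Over $\mathbb C(t_1,t_2,\dots)$, the algebras $\bigotimes_i\operatorname{End}\langle1,t_i\rangle$ and $\bigotimes_i\operatorname{End}\langle1,1\rangle$ have identical invariants of the kinds used above. In the first, $a^*a=0$ implies $a=0$, because generic Pfister forms are anisotropic. In the second it does not.
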